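# Constantly curved sextic spheres in $G(2,5)$: a short proof of the Chi–Xie–Xu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi, Xie and Xu proved that the generally ramified, constantly curved holomorphic spheres of degree 6 in $G(2,5)$ form a two-dimensional semialgebraic moduli space. We give a short, self-contained proof. Two comparisons of degrees show that every Plücker coordinate is a monomial. The remaining equations say that the second eigenvalue of an explicit $5\times5$ matrix is zero. We also show that the moduli space modulo complex conjugation is a closed disc, which answers a question of those authors.

## 1. Introduction

Let $e_0,\dots,e_4$ be the standard unitary basis of $\mathbb C^5$, and put $e_{ij}=e_i\wedge e_j$. Sums over pairs run over $i<j$. Give $G(2,5)\subset\mathbb P(\Lambda^2\mathbb C^5)$ the induced Fubini–Study metric.

A *sextic* is a holomorphic immersion $[F]:\mathbb P^1\to G(2,5)$ of degree 6. It is *ramified* at a point if its tangent line there lies in $G(2,5)$. Since $F\wedge F=F\wedge F'=0$, this means that $F'\wedge F'=0$ at that point.

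The *Veronese sextic* $C_0$ is the curve of tangent lines to the quartic $(1,2z,\sqrt6z^2,2z^3,z^4)$. It is given by
$$
e_{01}+\sqrt6\,e_{02}z+(3e_{03}+\sqrt6\,e_{12})z^2+(2e_{04}+4e_{13})z^3+(3e_{14}+\sqrt6\,e_{23})z^4+\sqrt6\,e_{24}z^5+e_{34}z^6 .
$$
Let $E_k$ be the coefficient of $z^k$, and let $V_6=\operatorname{span}(E_0,\dots,E_6)$. The group $SL_2(\mathbb C)$ acts on $\mathbb C^5=\operatorname{Sym}^4\mathbb C^2$, transitively on $C_0$, and so preserves $V_6$. The curve $C_0$ is the one-dimensional orbit in the Fano threefold $G(2,5)\cap\mathbb P(V_6)$.

Following [5], a sextic is *generally ramified* if some element of $GL_5(\mathbb C)$ carries it to a curve in this threefold that is ramified at a point of $C_0$. Let $\mathcal M$ be the set of generally ramified sextics of constant curvature, modulo $U(5)$ and reparametrization.

### Statements

Let $X$ be the set of decomposable bivectors $c=\sum c_{ij}e_{ij}$ such that all $c_{ij}\ne0$ and
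$$
\sum_{i+j=k+1}|c_{ij}|^2=\binom6k\qquad(0\le k\le6). \tag{1}
$$
For $c\in X$ put
$$
F_c(z)=\sum c_{ij}\,z^{i+j-1}e_{ij},\qquad \pi(c)=(x,y,w)=\bigl(|c_{12}|^2,|c_{13}|^2,|c_{23}|^2\bigr).
$$
With $c_{ji}=-c_{ij}$, condition (1) says exactly that the matrix $(|c_{ij}|^2)_{0\le i,j\le4}$ equals
$$
M(x,y,w)=\begin{pmatrix}
0&1&6&15-x&20-y\\
1&0&x&y&15-w\\
6&x&0&w&6\\
15-x&y&w&0&1\\
20-y&15-w&6&1&0
\end{pmatrix}.
$$
Write $\lambda_2$ for the second largest eigenvalue, counted with multiplicity. Define
$$
S=\{(x,y,w)\in(0,15)\times(0,20)\times(0,15):\ \lambda_2(M(x,y,w))=0\},
$$
and let $\sigma(x,y,w)=(w,y,x)$.

**Theorem 1 (Chi–Xie–Xu).** *The moduli space $\mathcal M$ is a semialgebraic set of dimension 2. More precisely:*

*(a) Its members are exactly the classes of the curves $[F_c]$, $c\in X$.*

*(b) The map $\pi$ induces a surjection $\mathcal M\to S/\sigma$. Each fibre consists of a class and its complex conjugate.*

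*(c) No member other than the class of $C_0$ is homogeneous.*

**Theorem 2.** *The set $S$ is compact. The map $(x,y,w)\mapsto(s,y)$, where $s=(x+w)/2$, induces a homeomorphism from $S/\sigma$ onto the circular segment*
$$
D=\{(s,y):\ (s-14)^2+(y-10)^2\le100,\ \ s\le6\}.
$$

### Previous work and what is new

Li and Yu [7] classified the constantly curved minimal spheres in $G(2,4)$. Jiao and Peng [6] studied holomorphic ones in $G(2,5)$ under a nonsingularity assumption. In degree 6, $C_0$ was the only known example until Chi, Xie and Xu [5] proved Theorem 1. Theirs is the only earlier proof I know of.

Their coordinates $(t_0,t_1,t_6)$ on $S$ are related to ours by
$$
x=\frac{30}{2+3t_0},\qquad y=\frac{80t_6}{4t_6+t_0t_1^2},\qquad w=\frac{30t_0t_6}{2t_0t_6+3t_1^3}.
$$
Their formula $\mathcal M=S/\mathbb Z_2$ counts the two conjugate curves of [5, Theorem 7.1] as one point. Part (b) keeps track of this identification.

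The proof in [5] has two stages. The first derives a normal form by transvectant calculations, then reduces it to diagonal form by several case analyses of $10\times7$ matrices. The second eliminates phases and arrives at three inequalities and an equation of degree 20 with more than sixty terms.

Here Lemmas 3 and 4 replace the first stage, and Lemma 5 replaces the elimination. The dimension then follows from the intermediate value theorem. Theorem 2 is new and is not used in the proof of Theorem 1. It answers the question in [5, §8] of whether $S/\sigma$ is a disc.

No result of [5] is assumed. I do borrow its two-stage plan, its triangular normalization, its idea of playing Plücker relations against orthogonality, and its use of ramification points to detect congruences. Lemma 5 is the classical correspondence between spinors and null vectors [8, Ch. 1]. See [1, 4] for related uses of Lorentzian Gram matrices.

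## 2. Reduction to monomial curves

Take a generally ramified sextic of constant curvature. Choose a stereographic coordinate $z$ for its round metric, with the distinguished ramification point at $z=0$. Write the curve as $[F]$, where
$$
F(z)=\sum_{k=0}^6F_kz^k=\sum p_{ij}(z)\,e_{ij}.
$$
Both $\log|F|^2$ and $6\log(1+|z|^2)$ are potentials for the metric. Their difference is harmonic on the sphere, hence constant. After scaling, $|F|^2=(1+|z|^2)^6$, that is,
$$
\langle F_k,F_l\rangle=\binom6k\delta_{kl}. \tag{2}
$$
This is Calabi's criterion [3]. Conversely, (2) implies constant curvature. By (2), the space $W=\operatorname{span}(F_0,\dots,F_6)$ has dimension 7.

Give $e_{ij}$ the *weight* $i+j-1$:

| weight | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $ij$ | 01 | 02 | 03, 12 | 04, 13 | 14, 23 | 24 | 34 |

For a bivector $\xi\neq0$, let $\operatorname{wt}\xi$ be the largest weight of a nonzero coordinate.

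By hypothesis and transitivity on $C_0$, some $A\in GL_5(\mathbb C)$ satisfies $AV_6=W$ and $[Ae_{01}]=[F_0]$. By Gram–Schmidt, after a unitary motion of the curve we may assume that $A$ is upper triangular and $F_0=e_{01}$. Then $Ae_{ij}$ is a nonzero multiple of $e_{ij}$ plus terms of lower weight. So $W$ has the basis $AE_0,\dots,AE_6$, where $AE_k$ has weight $k$ and all its coordinates of weight $k$ are nonzero. Consequently:

> $(*)$ If $\xi\in W$ has weight $k$, then all its coordinates of weight $k$ are nonzero.

In particular, if $\xi\in W$ and $\xi_{23}=\xi_{24}=\xi_{34}=0$, then $\xi_{14}=0$.

Among the Plücker relations for a decomposable bivector $\xi$ are
$$
\begin{aligned}
\xi_{01}\xi_{23}&=\xi_{02}\xi_{13}-\xi_{03}\xi_{12},\\
\xi_{01}\xi_{24}&=\xi_{02}\xi_{14}-\xi_{04}\xi_{12},\\
\xi_{01}\xi_{34}&=\xi_{03}\xi_{14}-\xi_{04}\xi_{13}.
\end{aligned}\tag{3}
$$
Each $p_{ij}$ has degree at most 6. It is not the zero polynomial, because some $AE_k$ has a nonzero $ij$ coordinate. We write $\operatorname{ord}$ for the order of vanishing at $0$.

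**Lemma 3.** *We have $\operatorname{ord}p_{ij}=i+j-1$ for all $i<j$.*

*Proof.* **Step 1.** By (2), $p_{01}=\langle F,F_0\rangle=1$. The other coordinates vanish at $0$, so (3) gives $p_{23},p_{24},p_{34}=O(z^2)$. By $(*)$, $\operatorname{wt}F_1\le3$.

Ramification says that $\xi=F_1$ is decomposable. The third relation in (3) gives $\xi_{04}\xi_{13}=0$, so $\operatorname{wt}F_1\le2$ by $(*)$. The first then gives $\xi_{03}\xi_{12}=0$, so $\operatorname{wt}F_1\le1$.

Since $F_1\perp F_0$, we have $F_1=ue_{02}$ with $u\ne0$. By (2), $p_{02}=uz$. The other eight coordinates are $O(z^2)$, and
$$
p_{23}=uz\,p_{13}-p_{03}p_{12},\qquad
p_{24}=uz\,p_{14}-p_{04}p_{12},\qquad
p_{34}=p_{03}p_{14}-p_{04}p_{13}. \tag{4}
$$
These three are $O(z^3)$, so $\operatorname{wt}F_2\le3$ by $(*)$. Hence $p_{14}=O(z^3)$ and $p_{24},p_{34}=O(z^4)$.

**Step 2.** Suppose that $\operatorname{wt}F_2=3$. Then $p_{04}$ and $p_{13}$ have order 2. By (4), $p_{23}$ has order 3 and $p_{34}$ has order 4. Thus $F_0,\dots,F_4$ have the distinct weights $0,1,3,4,6$, and no combination of them has weight 2.

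The vector $AE_2\in W$ is therefore not orthogonal to both $F_5$ and $F_6$. So the polynomial $\langle F,AE_2\rangle$ has degree at least 5. It is a combination of $1,z,p_{03},p_{12}$. Since $p_{03}$ and $p_{12}$ both have degree at least 2, we get $\deg(p_{03}p_{12})\ge7$. By (4), $\deg p_{13}=6$.

On the other hand, (4) shows that $p_{03}p_{12}$ and $p_{04}p_{12}$ have degree at most 7. So $p_{03},p_{12},p_{04}$ have degree at most 5. Thus $13$ is the only coordinate in which $F_6$ and $F_2$ are both nonzero. This gives $\langle F_6,F_2\rangle\ne0$, contrary to (2).

**Step 3.** Hence $\operatorname{wt}F_2\le2$, that is, $p_{04},p_{13}=O(z^3)$. Now (4) gives $p_{23}=O(z^4)$. Applying $(*)$ to $F_3$ gives $p_{14}=O(z^4)$. Then (4) gives $p_{24}=O(z^5)$ and $p_{34}=O(z^6)$.

So $\operatorname{wt}F_k\le k$ for every $k$. Equality holds, since otherwise the independent vectors $F_0,\dots,F_k$ would lie in $\operatorname{span}(AE_0,\dots,AE_{k-1})$. The lemma follows from $(*)$. ∎

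**Lemma 4.** *Every $p_{ij}$ is a monomial.*

*Proof.* Call $\deg p_{ij}-\operatorname{ord}p_{ij}$ the *excess* of the pair $\{i,j\}$, and let $m$ be the largest excess. Among the pairs of excess $m$, choose $\{i,j\}$ with $i+j$ largest.

This pair is unique. A second such pair $\{k,l\}$ would have the same sum, so it would be disjoint from $\{i,j\}$. By Lemma 3, the three products in the Plücker relation
$$
p_{ij}p_{kl}=\pm p_{ik}p_{jl}\pm p_{il}p_{jk}
$$
have the same order. One product on the right, say $p_{ik}p_{jl}$, has degree at least that of the left side. Both of its factors then have excess $m$. But $(i+k)+(j+l)=2(i+j)$ and $k\neq j$, so one of $i+k$ and $j+l$ exceeds $i+j$. This contradicts the choice of $\{i,j\}$.

Put $n=i+j-1$. A coordinate containing both $z^n$ and $z^{n+m}$ must have order $n$ and excess $m$. So $p_{ij}$ is the only such coordinate, and $\langle F_{n+m},F_n\rangle\ne0$. By (2), $m=0$. ∎

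*Proof of Theorem 1(a).* By the two lemmas and (2), $F=F_c$ with $c=F(1)\in X$.

Conversely, let $c\in X$. For $z\ne0$,
$$
F_c(z)=z^{-1}\operatorname{diag}(1,z,z^2,z^3,z^4)\cdot c, \tag{5}
$$
so $[F_c]$ lies in $G(2,5)$. It satisfies (2), and it is ramified at $[F_c(0)]=[e_{01}]\in C_0$.

The matrix $\operatorname{diag}(1,1,a_2,a_3,a_4)$ fixes this point. It multiplies the ratios $c_{03}/c_{12}$, $c_{04}/c_{13}$, $c_{14}/c_{23}$ by $a_3/a_2$, $a_4/a_3$, $a_4/(a_2a_3)$. These three factors can be any nonzero numbers. Choosing them to match the ratios of $C_0$ moves the curve into $\mathbb P(V_6)$. So $[F_c]$ is generally ramified. ∎

## 3. The moduli space

Let $T\subset U(5)$ be the diagonal torus. Let $J$ be the unitary map $e_i\mapsto e_{4-i}$, and put $G=T\cup JT$. This group acts on $X$. The map $\pi$ is $T$-invariant, and $\pi(Jc)=\sigma\pi(c)$.

**Lemma 5.** *We have $\pi(X)=S$, and the fibre of $\pi$ through $c$ is $Tc\cup T\bar c$.*

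*Proof.* The Hermitian $2\times2$ matrices carry the bilinear form
$$
(H,K)=\det(H+K)-\det H-\det K,
$$
of signature $(1,3)$. Its null vectors are the matrices $\pm\psi\psi^*$ with $\psi\in\mathbb C^2$, and
$$
(\psi\psi^*,\chi\chi^*)=|\det(\psi,\chi)|^2.
$$

A bivector $c$ is decomposable exactly when $c_{ij}=\det(\psi_i,\psi_j)$ for some $\psi_0,\dots,\psi_4\in\mathbb C^2$. So for $c\in X$, the matrix $M(\pi(c))$ is the Gram matrix of the five vectors $H_i=\psi_i\psi_i^*$. It is therefore singular, with at most one positive eigenvalue. It does have one, being nonzero and traceless. Thus $\lambda_2=0$.

Conversely, at a point of $S$ the matrix $M$ has one positive and at most three negative eigenvalues. So it is the Gram matrix of five Hermitian matrices. These are null, hence of the form $\pm\psi_i\psi_i^*$. The signs agree, because the off-diagonal entries of $M$ are positive. Then $c_{ij}=\det(\psi_i,\psi_j)$ defines a preimage in $X$.

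Finally, suppose that $\pi(c)=\pi(c')$. The span of the $H_i$ contains the timelike vector $H_0+H_1$, so it is nondegenerate. The same holds for the $H_i'$. Hence $H_i\mapsto H_i'$ defines an isometry between the spans. By Witt's theorem it extends to a Lorentz transformation, which preserves the future cone. Every such transformation is $H\mapsto gHg^*$ or $H\mapsto g\bar Hg^*$ with $g\in SL_2(\mathbb C)$. Since $H_i$ determines $\psi_i$ up to a phase, $c'\in Tc\cup T\bar c$. The reverse inclusion is clear. ∎

**Lemma 6.** *Let $c^0\in X$ be the coefficient vector of $C_0$, and let $c,c'\in X$.*

*(i) If $c\in Tc^0$, then $[F_c]$ is ramified everywhere. Otherwise it is ramified exactly at $0$ and $\infty$.*

*(ii) The curves $[F_c]$ and $[F_{c'}]$ are unitarily congruent if and only if $c'\in Gc$.*

*Proof.* (i) The coefficients of $z$ and $z^5$ are decomposable, so $0$ and $\infty$ are ramification points. By transitivity, $C_0$ is then ramified everywhere.

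Suppose that $[F_c]$ has a third ramification point. By (5) it is ramified at $z=1$, so $\sum(i+j-1)c_{ij}e_{ij}$ is decomposable. By (3),
$$
3c_{02}c_{13}=4c_{03}c_{12},\qquad 2c_{02}c_{14}=3c_{04}c_{12}.
$$
The relations (3) for $c$ itself now give
$$
c_{01}c_{23}=\tfrac14c_{02}c_{13},\qquad c_{01}c_{24}=\tfrac13c_{02}c_{14}=\tfrac12c_{04}c_{12}.
$$
Taking squared moduli, $w=\frac38y$ and $6=\frac23(15-w)=\frac14(20-y)x$. Hence $\pi(c)=(6,16,6)=\pi(c^0)$. Since $c^0$ is real, Lemma 5 gives $c\in Tc^0$.

(ii) We have $tF_c=F_{tc}$ for $t\in T$, and $JF_c(z)=z^6F_{Jc}(1/z)$. This proves sufficiency.

Conversely, let $U\in U(5)$ carry the first curve to the second. By (i), either both $c$ and $c'$ lie in $Tc^0$, or the induced rotation of the sphere preserves $\{0,\infty\}$. In the second case, after composing with $J$ if necessary,
$$
UF_c(z)=\lambda F_{c'}(\mu z),\qquad |\lambda|=|\mu|=1.
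$$
Comparing coefficients, $U$ preserves the planes represented by $e_{01},e_{02},e_{24},e_{34}$. Taking intersections and orthogonal complements shows that $U$ is diagonal. Setting $z=1$ and using (5) gives $c'\in Tc$. ∎

*End of the proof of Theorem 1.* By part (a) and Lemma 6(ii), $\mathcal M=X/G$. Lemma 5 now gives (b). A homogeneous curve that is ramified somewhere is ramified everywhere, so Lemma 6(i) gives (c).

We use two standard facts [2]. Images of semialgebraic sets under semialgebraic maps are semialgebraic. Such maps do not raise dimension, and they preserve it if their fibres are finite.

*Semialgebraicity.* The torus acts by $c_{ij}\mapsto t_it_jc_{ij}$. So each $T$-orbit in $X$ meets the semialgebraic set
$$
\Sigma=\{c\in X:\ c_{01},c_{02},c_{12},c_{03},c_{04}\in\mathbb R_{>0}\}
$$
exactly once. The map $J$ induces a continuous semialgebraic involution $\iota$ of $\Sigma$, and $\mathcal M=\Sigma/\iota$. The fibres of
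$$
c\longmapsto\bigl(c+\iota c,\ (c-\iota c)\otimes(c-\iota c)\bigr)
$$
are exactly the $\iota$-orbits. Its image therefore realizes $\mathcal M$ as a semialgebraic set. The surjections $\Sigma\to\mathcal M$ and $\Sigma\to S$ have finite fibres, so $\dim\mathcal M=\dim S$.

*Dimension.* In the basis $e_0+e_4,\ e_1+e_3,\ e_2,\ e_0-e_4,\ e_1-e_3$, the form $\frac12M(s,10,s)$ has matrix
$$
\begin{pmatrix}10&16-s&6\\16-s&10&s\\6&s&0\end{pmatrix}\ \oplus\ \begin{pmatrix}-10&s-14\\s-14&-10\end{pmatrix}.
$$
For $s=5$, the first block is indefinite with determinant $50$, and the second is negative definite. So $M$ has signature $(1,4)$, and $\lambda_2<0$. For $s=7$, the upper left $2\times2$ block is positive definite, so $\lambda_2>0$.

By the intermediate value theorem, for every $(y,d)$ near $(10,0)$ there is an $s\in(5,7)$ with $(s+d,y,s-d)\in S$. Hence $\dim S\ge2$. Also $S$ lies in the zero set of the polynomial $\det M$, which is nonzero at $(5,10,5)$. Hence $\dim S=2$. ∎

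## 4. The quotient $S/\sigma$ is a disc

We now prove Theorem 2. We use the following fact about a real quadratic form $q$.

> $(\dagger)$ If $\lambda_2(q)\le0$, then every plane on which $q\ge0$ contains a nonzero vector of $\ker q$.

Indeed, the eigenvectors with eigenvalue $\le0$ span a subspace of codimension at most one. The plane meets it in a nonzero vector, and that vector must lie in the kernel.

Put $x=s+d$, $w=s-d$ and $q(\xi)=\frac12\xi^{\mathsf T}M\xi$. The substitution
$$
\xi=(\alpha-\gamma+\alpha',\ \beta+\beta',\ \gamma,\ \beta-\beta',\ \alpha-\gamma-\alpha')
$$
gives
$$
q=P(\alpha,\beta,\gamma)-N(\alpha',\beta')+2d(\alpha\beta'-\beta\alpha'), \tag{6}
$$
where
$$
\begin{aligned}
N(\alpha,\beta)&=(20-y)\alpha^2+2(14-s)\alpha\beta+y\beta^2,\\
P(\alpha,\beta,\gamma)&=N(\alpha,\beta)+4\alpha\beta+2\gamma\bigl((y-14)\alpha+(2s-16)\beta\bigr)+(8-y)\gamma^2.
\end{aligned}
$$
The form $N$ has trace 20, and
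$$
\begin{aligned}
\Delta:=\det N&=100-(s-14)^2-(y-10)^2,\\
\det P&=(6-s)\bigl(32s-(s+6)y\bigr)\\
&=(6-s)\bigl(\Delta+(s-6)^2-(s-6)(y-16)+(y-16)^2\bigr).
\end{aligned}
$$
The form $P$ is indefinite, since its restriction to $\beta=0$ has determinant $-36$. Therefore
$$
\Delta\ge0\quad\Longrightarrow\quad\operatorname{sign}\lambda_2(P)=\operatorname{sign}(s-6). \tag{7}
$$

**Step 1.** *Fix $(s,y)$ with $\Delta>0$. Then $\lambda_2(q)=0$ for exactly one value of $d^2$ if $s\le6$, and for none if $s>6$.*

Here $N$ is positive definite. Completing the square in (6) shows that $q$ is equivalent to $P_\tau\oplus(-N)$, where $P_\tau=P+\tau N(\alpha,\beta)$ and $\tau=d^2/\Delta$. So $\lambda_2(q)=0$ exactly when $\lambda_2(P_\tau)=0$.

The function $\tau\mapsto\lambda_2(P_\tau)$ is continuous, nondecreasing, and positive for large $\tau$. By (7), it has a zero $\tau\ge0$ exactly when $s\le6$.

Suppose it has two zeros $\tau<\tau'$. There is a plane on which $P_\tau\ge0$, and hence $P_{\tau'}\ge0$. By $(\dagger)$ it contains a nonzero $v\in\ker P_{\tau'}$. Then $0=P_{\tau'}(v)\ge(\tau'-\tau)N(v)$, so $v$ is a multiple of $(0,0,1)$. This vector lies in the kernel only if $y-14=8-y=0$, which is impossible.

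**Step 2.** *A point of $S$ with $\Delta\le0$ has $\Delta=d=0$. If $\Delta=d=0$, then $\lambda_2(q)=0$ exactly when $s\le6$.*

The second assertion follows from (6) and (7), because $N$ is then positive semidefinite and singular.

For the first, the equation $N(1,-t)=0$ has real roots with product $(20-y)/y>0$. Let $t$ be a root of least modulus. Then $t\ne0$ and $y(1+t^2)\le20$. Using the equation to eliminate $s$, we get
$$
f(\gamma):=P(1,-t,\gamma)=-4t+2(6-12t+yt^2)\gamma+(8-y)\gamma^2.
$$
There are three cases.

- If $t<0$ or $t>\frac12$, then $f(2t^2)=4t(2t-1)^3>0$.
- If $0<t<\frac12$, then $yt\le20t/(1+t^2)<8$, so $f(t)=t(1-2t)(8-yt)>0$.
- If $t=\frac12$, then $f(\frac12)=0$ and $f'(\frac12)=8-\frac y2$. So $f$ takes a positive value unless $y=16$. In that case $s=6$ and $\Delta=0$.

Thus we can choose $\gamma$ so that either $f(\gamma)>0$ or $f(\gamma)=\Delta=0$. In the coordinates $(\alpha,\beta,\gamma;\alpha',\beta')$, put
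$$
v=(1,-t,\gamma;0,0),\qquad n=(0,0,0;1,-t).
$$
By (6), $q(av+bn)=a^2f(\gamma)\ge0$. By $(\dagger)$, some nonzero $av+bn$ lies in $\ker q$.

If $a=0$, then $n\in\ker q$, and (6) gives $d=\Delta=0$. If $a\ne0$, then $f(\gamma)=0$, so $\Delta=0$ and $(1,-t)\in\ker N$. The derivative of $q$ with respect to $\beta'$ at $av+bn$ is then $2ad$, so again $d=0$.

**Step 3.** *If $(s,y)\in D$ and $\lambda_2(q)=0$, then $(x,y,w)\in S$.*

On $D$ we have $4\le y\le16$ and $x+w\le12$. By symmetry it suffices to show that $x>0$.

Suppose that $x\le0$. For $\xi=ae_0+b(6e_1-e_2)$ we have $q(\xi)=-6xb^2\ge0$. By $(\dagger)$, $M\xi=0$ for some nonzero $\xi$ of this form. The rows indexed 1 and 2 give $a-bx=a+bx=0$, so $a=x=0$. The row indexed 4 then gives $w=14$, contradicting $x+w\le12$.

**Conclusion.** The three steps show that
$$
S=\{(x,y,w)\in\mathbb R^3:\ \lambda_2(M)=0,\ (s,y)\in D\},
$$
and that exactly one $\sigma$-orbit lies over each point of $D$. So $S$ is closed as well as bounded. The continuous bijection $S/\sigma\to D$ is therefore a homeomorphism. ∎

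Since $S$ is compact, so is $X$. The identifications of $\mathcal M$ in Section 3 are continuous bijections from $X/G$ to Hausdorff spaces, so they too are homeomorphisms.
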